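\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Cl}{Claim}[Thm]
\renewcommand\theCl{\arabic{Cl}}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newcommand\luk{\textbf{\textup{\L}}}
\newcommand\psp{\mathrm{PSPACE}}
\newcommand\Z{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\Far{\mathcal F}
\newcommand\fii{\varphi}
\newcommand\sset{\subseteq}
\newcommand\bez{\smallsetminus}
\newcommand\ob{\overline}
\DeclareMathOperator\den{den}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Int{int}
\DeclareMathOperator\Conf{Conf}

\title{The complexity of admissible rules with parameters\\
in \L ukasiewicz logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

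\begin{abstract}
Je\v r\'abek proved that admissibility of parameter-free rules in
infinite-valued \L ukasiewicz logic ($\luk$) is $\psp$-complete. We extend
this theorem to rules with parameters, and find the exact limit of the
extension. Admissibility is $\psp$-complete for rules with one parameter and
any number of variables, and for rules with one variable and any number of
parameters. With two parameters and two variables, it is undecidable. All
three lower bounds hold already for unifiability.
\end{abstract}

\section{Introduction}

A rule is admissible in a logic if each substitution that turns its premises
into theorems does the same to its conclusion. In a rule \emph{with
parameters}, some of the atoms are designated as constants which substitutions
must leave alone, and only the other atoms are called variables. This is the
usual setting of unification theory. Algebraically, it amounts to studying
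equations with coefficients in free algebras.

For intuitionistic logic and the basic transitive modal logics, parameters do
not affect decidability: Rybakov \cite{ryb} showed that their admissible rules
can be recognized algorithmically with or without parameters. Bases of such
rules in modal logics, and their computational complexity, were determined by
Je\v r\'abek \cite{par1,par2}.

In \L ukasiewicz logic, the parameter-free case is well understood.
Tautologies of $\luk$ are $\mathrm{coNP}$-complete by Mundici \cite{mun87}.
Je\v r\'abek gave a geometric description of admissible rules and a
polynomial-space algorithm \cite{adm}, constructed a basis \cite{bas}, and
proved in \cite{cxt} that admissibility is $\psp$-complete. Marra and Spada
\cite{ms} brought covering spaces into the subject to show that unification in
$\luk$ is nullary, and Abbadini and Spada \cite{as} proved the same for any
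bounded number $n\ge2$ of variables. Admissibility with parameters in $\luk$
was one of the topics of Je\v r\'abek's talk \cite{latd}. We know of no
article on this problem. We have not been able to consult the relevant part of
the talk, so we cannot exclude an overlap with results announced there.

In this paper we generalize the main theorem of \cite{cxt} to rules with
parameters. We prove that admissibility of single-conclusion or
multiple-conclusion rules in $\luk$ is
\begin{itemize}
\item $\psp$-complete for rules with at most one parameter
(Theorem~\ref{thm:pspace});
\item $\psp$-complete for rules with at most one variable
(Theorem~\ref{thm:pspace});
\item $\Pi^0_1$-complete for rules with two parameters and two variables
(Theorem~\ref{thm:undec}).
\end{itemize}
Thus admissibility with $k$ parameters and $m$ variables is decidable if and
only if $\min\{k,m\}\le1$. The theorem of \cite{cxt} concerns the case $k=0$.
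Our lower bounds only need rules with conclusion $\bot$, whose parameter-free
admissibility problem is in $\mathrm{coNP}$.

Geometrically, a unifier with parameters is a section of the projection of a
rational polyhedron to a cube, piecewise affine with integer coefficients. For
one parameter, we combine a variant of the polytope graph of \cite{cxt} with
arithmetical estimates to bound the denominators of the break points of a
section. For one variable, we use the order on the fibres to obtain an
exponentially large instance of 2-SAT.

The undecidability proof starts from the classical fact that extension
problems for continuous maps can encode the word problem for groups; see
\cite{ckmvw,fk} for stronger results in this direction. The classical encoding
needs a target space whose fundamental group has an unsolvable word problem.
This is not available with two variables, as connected polyhedra in the plane
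have free fundamental groups. We place the group in the monodromy of a family
of punctured planes instead. For this we use Mihailova's subgroup of a product
of free groups \cite{mih}, which was applied to the membership problem in
braid groups by Makanina \cite{mak}. The existence of a section is not a
membership question, and the main additional step is a homomorphism to a
wreath product which rules out unintended sections.

Section~\ref{sec:prel} collects notation and known facts. In
Section~\ref{sec:adm} we describe admissibility by means of sections, and make
the description finite in the two decidable cases. Section~\ref{sec:pspace}
proves $\psp$-completeness and Section~\ref{sec:undec} undecidability.
Section~\ref{sec:concl} closes with some open questions.

\section{Preliminaries}\label{sec:prel}

We use standard facts of complexity theory \cite{ab}, including Savitch's
theorem and the solvability of 2-SAT in nondeterministic logarithmic space.

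Formulas are built from \emph{parameters} $p_i$ and \emph{variables} $x_i$
using the connectives $\cdot,\to,\land,\lor,\bot,\top$. These are interpreted
in $[0,1]$ by $\max\{0,x+y-1\}$, $\min\{1,1-x+y\}$, $\min$, $\max$, $0$ and
$1$. We write $\neg\fii$ for $\fii\to\bot$ and $\fii^3$ for
$\fii\cdot\fii\cdot\fii$. A tautology is a formula with constant value $1$.
\emph{Substitutions fix all parameters.} A \emph{unifier} of $\fii$ is a
substitution $\sigma$ for which $\sigma(\fii)$ is a tautology. A rule
$\Gamma/\Delta$, where $\Gamma$ and $\Delta$ are finite sets of formulas, is
\emph{admissible} if each substitution unifying all members of $\Gamma$
unifies a member of $\Delta$. It is single-conclusion if $|\Delta|=1$. In
particular, $\fii$ is unifiable iff $\fii/\bot$ is not admissible.

A \emph{$\Z$-map} is a continuous map between cubes which is piecewise affine,
with finitely many pieces, all with integer coefficients. By McNaughton's
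theorem \cite{mcn}, the $\Z$-maps are exactly the maps given by tuples of
formulas. We put $t(\fii)=\fii^{-1}(1)$ and
$t(\Gamma)=\bigcap_{\fii\in\Gamma}t(\fii)$. The sets $t(\fii)$ are exactly the
\emph{rational polyhedra} in the cube, that is, finite unions of convex
polytopes with rational vertices \cite{mun}. The next lemma follows from
\cite[Lemma~2.1]{cxt} by adding the equations $\fii=1$, $\fii\in\Gamma$, to
the polytopes given there.

\begin{Lem}\label{lem:poly}
Let $\Gamma/\Delta$ be a rule of length $n$.
\begin{enumerate}
\item We have $t(\Gamma)=\bigcup_{j<2^n}C_j$, where each $C_j$ is a possibly
empty polytope on which all $\psi\in\Delta$ are affine. It is defined by
$O(n)$ linear inequalities with integer coefficients of absolute value at most
$n+1$, computable in polynomial time from $j$ and the rule.
\item For $\fii\in\Gamma\cup\Delta$, membership of a point in $t(\fii)$ is
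determined by the signs at this point of the affine functions with integer
coefficients of absolute value at most $n+1$.\qed
\end{enumerate}
\end{Lem}

The \emph{denominator} $\den(v)$ of a rational point $v\in[0,1]^k$ is the
least common denominator of its coordinates. The vector
$\tilde v=\den(v)(1,v)\in\Z^{k+1}$ is then primitive, i.e., its coordinates
have no common factor. A \emph{lift} of $v$ is a point
$(v,y)\in[0,1]^{k+m}$ such that $\den(v)y\in\Z^m$. If $f$ is a $\Z$-map, then
$(v,f(v))$ is a lift of $v$. For $k\ge1$, lifts are dense in $[0,1]^{k+m}$: if
$q$ is prime, every point of $q^{-1}\Z^{k+m}$ in the open cube is a lift.

A rational triangulation is \emph{regular} if for each of its simplices, the
vectors $\tilde v$ of the vertices are part of a basis of $\Z^{k+1}$. For
example, the Farey sequence $\Far_D$, which consists of the rationals in
$[0,1]$ with denominator at most $D$, gives a regular triangulation of
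$[0,1]$. For the following facts see \cite[Chapters 2 and~3]{mun} or
\cite[Section~3]{as}.

\begin{Lem}\label{lem:reg}\leavevmode
\begin{enumerate}
\item Given finitely many rational polyhedra in $[0,1]^k$, there is a regular
triangulation of the cube in which each of them is a union of simplices. In
particular, we may prescribe finitely many rational vertices and make the
simplices as small as we wish.
\item If $(v,y_v)$ is a lift of $v$ for each vertex $v$ of a regular
triangulation, then the extension of $v\mapsto y_v$ which is affine on each
simplex is a $\Z$-map.\qed
\end{enumerate}
\end{Lem}

For a rational polytope $C\sset[0,1]^d$, let
$\hat C=\{\lambda(1,v):\lambda\ge0,\ v\in C\}$. The \emph{height} of a vector
in $\hat C$ is its first coordinate. We need a standard quantitative form of
Gordan's lemma.

\begin{Lem}\label{lem:gordan}
If the vertices of $C$ have denominators at most $V$, then each integer vector
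in $\hat C$ is a sum of integer vectors in $\hat C$ of height at most
$(d+1)V$.
\end{Lem}
\begin{proof}
By Carath\'eodory's theorem, the vector is $\sum_{i\le d}\lambda_i\tilde v_i$
for some vertices $v_i$ and $\lambda_i\ge0$. After subtracting
$\lfloor\lambda_i\rfloor$ copies of each $\tilde v_i$, we are left with an
integer vector in $\hat C$ of height at most $(d+1)V$.
\end{proof}

If $C$ is defined by inequalities with integer coefficients of absolute value
at most $c$, we can take $V=d!\,c^d$ by Cramer's rule. We also recall that if
a system of linear inequalities with integer coefficients has an integer
solution, it has one whose binary length is polynomial in that of the system
\cite[Chapter~17]{sch}.

\section{Admissible rules with parameters}\label{sec:adm}

Let $\Gamma/\Delta$ be a rule of length $n$ with $k$ parameters and $m$
variables. We may assume $1\le k,m\le n$ by adding unused atoms. A
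\emph{witness} is a $\Z$-map $f\colon[0,1]^k\to[0,1]^m$ whose graph is
included in $t(\Gamma)$, but not in $t(\psi)$ for any $\psi\in\Delta$.

\begin{Lem}\label{lem:wit}
A rule is inadmissible iff it has a witness.
\end{Lem}
\begin{proof}
A witness yields a substitution refuting admissibility by McNaughton's
theorem. Conversely, such a substitution, using $l$ further atoms, defines a
$\Z$-map $g\colon[0,1]^{k+l}\to[0,1]^m$ with $(p,g(p,y))\in t(\Gamma)$ for all
$p,y$. For each $\psi\in\Delta$, the open set
$\{(p,y):\psi(p,g(p,y))<1\}$ is nonempty. Pick a lift $(p_\psi,y_\psi)$ in
it, so that the points $p_\psi$ are distinct. Lemma~\ref{lem:reg} gives a
$\Z$-map $h$ with $h(p_\psi)=y_\psi$ for all $\psi$, and $f(p)=g(p,h(p))$ is a
witness.
\end{proof}

From now on, an integer is \emph{small} if it is bounded by $2^{n^{O(1)}}$,
and a rational is small if its numerator and denominator are. All implied
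constants are absolute; in particular, they do not depend on a witness.

We first treat one parameter. The difficulty is that a witness cannot be
shortened simply by joining two of its points within a polytope $C_j$, because
an intermediate rational need not have a lift in $C_j$.

\begin{Thm}\label{thm:onepar}
There is a polynomial $q$ such that the following are equivalent for each rule
$\Gamma/\Delta$ of length $n$ with one parameter, where $D=2^{q(n)}$ and the
$C_j$ are as in Lemma~\ref{lem:poly}.
\begin{enumerate}
\item $\Gamma/\Delta$ is not admissible.
\item One can choose a lift of each term of $\Far_D$ so that any two
consecutive lifts lie in a common $C_j$, and each $\psi\in\Delta$ has value
less than $1$ at one of the lifts.
\end{enumerate}
\end{Thm}
\begin{proof}
If (ii) holds, linear interpolation gives a witness by Lemma~\ref{lem:reg} and
the convexity of $C_j$.

Conversely, let $f$ be a witness. Put $C_{ij}=C_i\cap C_j$, and let
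$\pi\colon\RR^{m+2}\to\RR^2$ be the projection to the first two coordinates.
The lifts of a rational $r$ in a polytope $C$ correspond to the integer
vectors $z\in\hat C$ with $\pi z=\tilde r$. By Lemma~\ref{lem:gordan}, there
is a small $B$ which bounds the denominators of the vertices of all $C_{ij}$,
and such that the integer vectors of each $\hat C_{ij}$ are sums of those of
height at most $B$. We call the nonzero integer vectors of height at most $B$
in $\hat C_{ij}$ its \emph{generators}. Their number is at most
$N=(B+1)^{m+2}$.

Cut $[0,1]$ at finitely many rationals, including all of $\Far_B$, into
\emph{pieces} over each of which the graph of $f$ lies in one $C_j$. Label
each piece with such a $j$. For an open interval $I$ between consecutive terms
of $\Far_B$, let $G_I$ be the graph on the labels of the pieces in $\ob I$
which has an edge between the labels of any two adjacent pieces in $\ob I$,
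and a loop at each vertex. This graph is connected, and has at most $2^n$
vertices.

Let $ij$ be an edge of $G_I$, possibly a loop, and let $\Lambda_{ij}\sset\Z^2$
be the group generated by the projections of the generators of $\hat C_{ij}$.
The graph of $f$ provides a lift in $C_{ij}$ of some rational in $I$, so
$\Lambda_{ij}$ contains a primitive vector. Moreover,
\begin{equation}\label{eq:full}
\Lambda_{ii}=\Z^2,
\end{equation}
since each piece contains two consecutive terms of some Farey sequence. The
projection of $C_{ij}$ to the parameter axis is an interval $[c,c']$ with
$c,c'\in\Far_B$. It meets $I$, hence it includes $I$. Enumerate the generators
as $g_1,g_2,\dots$ so that $g_1$ and $g_2$ come from vertices over $c$ and
$c'$, respectively. Then $d=\det(\pi g_1,\pi g_2)$ satisfies
\begin{equation}\label{eq:index}
1\le d\le B^2,\qquad d\Z^2\sset\Z\,\pi g_1+\Z\,\pi g_2\sset\Lambda_{ij}.
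\end{equation}

\begin{Cl}\label{cl:lift}
If $r\in I$ is rational, $\tilde r\in\Lambda_{ij}$, and
$\den(r)\dist(r,\Far_B)>NB^3$, then $r$ has a lift in the relative interior of
$C_{ij}$.
\end{Cl}
\begin{proof}
Write $\tilde r=\sum_la_l\,\pi g_l$ with $a_l\in\Z$. By \eqref{eq:index}, we
may arrange that $1\le a_l\le d$ for $l\ge3$. The linear form
$\lambda(z_0,z_1)=z_1-cz_0$ vanishes at $\pi g_1$, is positive at $\pi g_2$,
and has a value in $[0,B]$ at each $\pi g_l$. Therefore
\[a_2\lambda(\pi g_2)\ge\den(r)(r-c)-NB^3>0.\]
Thus $a_2>0$, and by symmetry $a_1>0$. The integer vector $\sum_la_lg_l$ is a
strictly positive combination of all generators, so it lies in the relative
interior of $\hat C_{ij}$.
\end{proof}

\begin{Cl}\label{cl:dense}
If $a<b$ belong to $\Far_M$, there is a rational $r\in(a,b)$ with
$\tilde r\in\Lambda_{ij}$ and $\den(r)\le3B^4M$.
\end{Cl}
\begin{proof}
We may assume that $a,b$ are consecutive in $\Far_M$, so that
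$\tilde a,\tilde b$ is a basis of $\Z^2$. Express a primitive vector of
$\Lambda_{ij}$ in this basis and reduce its coordinates modulo $d$. We obtain
$\alpha\tilde a+\beta\tilde b\in\Lambda_{ij}$ with $1\le\alpha,\beta\le d$ and
$\gcd(\alpha,\beta,d)=1$. Let $e$ be the product of the primes that divide
$\alpha$ but not $\beta$. Each prime factor of $\alpha$ divides exactly one of
$\beta$ and $ed$, hence $\gcd(\alpha,\beta+ed)=1$. It follows that
$\alpha\tilde a+(\beta+ed)\tilde b\in\Lambda_{ij}$ is $\tilde r$ for some
$r\in(a,b)$, and $\den(r)\le(2d+d^2)M$.
\end{proof}

\begin{Cl}\label{cl:germ}
There is a small integer $E>2B^2$ with the following property. If
$s\in\Far_B$ and $j$ labels the piece starting at $s$, then every rational in
$[s,s+1/E]$ has a lift in $C_j$. The same holds for the piece ending at $s$
and the interval $[s-1/E,s]$.
\end{Cl}
\begin{proof}
The linear system $z\in\hat C_j$, $\det(\tilde s,\pi z)=1$ has an integer
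solution: take the lift by $f$ of the successor of $s$ in a Farey sequence of
sufficiently high order. It therefore has a small integer solution $z$. Then
$\pi z=\tilde r$ for a small rational $r>s$, and $\tilde s,\tilde r$ is a
basis of $\Z^2$. For any rational $v\in[s,r]$, the vector $\tilde v$ is a
nonnegative integer combination of $\tilde s$ and $\tilde r$. The same
combination of $\den(s)(1,s,f(s))$ and $z$ gives a lift of $v$ in $C_j$. The
other side is symmetric. Since $r-s\ge1/(B\den(r))$, one small $E$ works for
all $s$.
\end{proof}

Fix $I=(s,s')$, and put $I'=(s+1/E,s'-1/E)$. This interval is nonempty, as
$s'-s\ge1/B^2$. Let us \emph{mark} $s$, $s'$, and all rationals in $I'$ with
denominator at most $NB^3E$. At marked points we retain the lifts given by
$f$.

Consider consecutive marked points $a<b$. Let $i$ and $j$ be the labels
immediately to the right of $a$ and to the left of $b$. The interval
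$(a',b')=(a,b)\cap I'$ is nonempty and has small endpoints. All rationals in
it satisfy the inequality of Claim~\ref{cl:lift}, so by \eqref{eq:full} they
have lifts in $C_h$ for every vertex $h$ of $G_I$. All rationals in $[a,a']$
have lifts in $C_i$: either $a'=a$, or $a=s$ and Claim~\ref{cl:germ} applies.
Similarly, all rationals in $[b',b]$ have lifts in $C_j$.

Take a walk $i=j_0,j_1,\dots,j_L=j$ in $G_I$ which traverses every loop, with
$L\le4\cdot2^n$. Divide $(a',b')$ into $L$ equal parts. In the interior of the
$l$th part, Claim~\ref{cl:dense} gives a small rational $u_l$ with
$\tilde u_l\in\Lambda_{j_{l-1}j_l}$. Using Claim~\ref{cl:lift}, choose a lift
of $u_l$ in the relative interior of $C_{j_{l-1}j_l}$. Put $u_0=a$ and
$u_{L+1}=b$. For each $l\le L$, the chosen lifts of $u_l$ and $u_{l+1}$ lie in
$C_{j_l}$, and every rational between them has a lift in $C_{j_l}$.

Do this for all $I$, $a$ and $b$. For a suitable polynomial $q$, all the
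points $u_l$ belong to $\Far_D$. Lift each remaining term of $\Far_D$ to the
polytope $C_{j_l}$ of the interval $(u_l,u_{l+1})$ containing it. Consecutive
lifts now lie in a common polytope. Finally, let $\psi\in\Delta$. As $f$ is a
witness, $\psi$ is not identically $1$ on $C_h$ for some label $h$. Being
affine and at most $1$ on $C_h$, it is less than $1$ throughout the relative
interior of $C_h$. Since the loop at $h$ was traversed, one of our lifts lies
there.
\end{proof}

We turn to rules with one variable $x$ and $k$ parameters. Let $\mathcal H$ be
the set of hyperplanes in $\RR^k$ defined by equations with integer
coefficients of absolute value at most $2(n+1)^2$. A \emph{chamber} is a
connected component of $[0,1]^k\bez\bigcup\mathcal H$. Chambers are open and
convex, and the faces of their closures form a polyhedral subdivision of the
cube. Let $V=k!\,(2(n+1)^2)^k$, which bounds the denominators of its vertices,
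and let $Q$ be the set of rational points of the cube with denominator at most
$(k+1)V$. Every chamber meets $Q$, as we see by adding the vectors $\tilde v$
of $k+1$ affinely independent vertices of its closure.

\begin{Thm}\label{thm:onevar}
A rule $\Gamma/\Delta$ with one variable is inadmissible iff there are lifts
$(p,y_p)$, $p\in Q$, with the following properties.
\begin{enumerate}
\item If $\sigma$ is a chamber, $p\in Q\cap\sigma$, and
$p'\in Q\cap\ob\sigma$, then the segment from $(p,y_p)$ to $(p',y_{p'})$ is
included in $t(\Gamma)$.
\item For each $\psi\in\Delta$, there are $p\in Q$ lying in a chamber and
$y\in[0,1]$ such that $\psi(p,y)<1$, and the segment from $(p,y_p)$ to $(p,y)$
is included in $t(\Gamma)$.
\end{enumerate}
\end{Thm}
\begin{proof}
Fix a chamber $\sigma$, and consider the affine functions from
Lemma~\ref{lem:poly}(ii). Those not involving $x$ have constant sign on
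$\sigma$. The zero sets of the others are graphs of affine functions of $p$,
and by the choice of $\mathcal H$, distinct graphs do not meet over $\sigma$.
Thus $\sigma\times[0,1]$ is partitioned into \emph{layers}, namely these
graphs and the open strips between consecutive graphs. Each layer projects
onto $\sigma$, and for $\fii\in\Gamma\cup\Delta$ it is either included in
$t(\fii)$ or disjoint from it. As $t(\Gamma)$ is closed, each connected
component of $t(\Gamma)\cap(\sigma\times[0,1])$ has the form
\[\{(p,x):p\in\sigma,\ l(p)\le x\le u(p)\},\]
where $l,u$ are affine, and either $l=u$, or $l<u$ on $\sigma$. We call the
closure of such a component a \emph{band} over $\sigma$. It is a polytope
included in $t(\Gamma)$.

Let $f$ be a witness, and put $y_p=f(p)$. By connectedness, the graph of $f$
over $\ob\sigma$ lies in one band, which gives (i). If $\psi\in\Delta$, then
$\psi(r,f(r))<1$ for all $r$ in a nonempty open set, hence for some $r$ in a
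chamber $\sigma$. The layer containing $(r,f(r))$ lies in the same band as the
graph of $f$ over $\sigma$, and it meets the fibre over any
$p\in Q\cap\sigma$. This gives (ii).

Conversely, assume (i) and (ii). For each chamber $\sigma$, pick
$p\in Q\cap\sigma$, and let $D_\sigma$ be the band containing $(p,y_p)$. A
segment as in (i) lies over $\sigma$, except possibly for its last point.
Therefore $(p',y_{p'})\in D_\sigma$ for all $p'\in Q\cap\ob\sigma$.

Let $r\in[0,1]^k$ be rational, and let $\tau$ be the least face of the
subdivision containing it. By Lemma~\ref{lem:gordan},
$\tilde r=\sum_{p\in Q\cap\tau}a_p\tilde p$ with nonnegative integers $a_p$.
The integer vector $\sum_pa_p\den(p)(1,p,y_p)$ defines a lift of $r$. Since
$r\in\ob\sigma$ implies $\tau\sset\ob\sigma$, we conclude:
\begin{equation}\label{eq:common}
\text{each rational $r$ has a lift in }
\textstyle\bigcap\{D_\sigma:r\in\ob\sigma\}.
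\end{equation}
In particular, lifts are dense in each $D_\sigma$. This follows from
\eqref{eq:common} if $D_\sigma$ is a graph, and otherwise $D_\sigma$ has full
dimension. By (ii), we can therefore choose for each $\psi\in\Delta$ a chamber
$\sigma$, a rational $r_\psi\in\sigma$, and a lift of $r_\psi$ in $D_\sigma$
at which $\psi<1$, in such a way that the $r_\psi$ are distinct.

Take a regular triangulation in which each $\ob\sigma$ is a union of simplices
and each $r_\psi$ is a vertex. Lift the other vertices by \eqref{eq:common},
and interpolate. The graph of the resulting $\Z$-map over $\ob\sigma$ lies in
the convex set $D_\sigma$, so this map is a witness.
\end{proof}

\section{$\psp$-completeness}\label{sec:pspace}

The upper bounds follow from the two criteria above. For the lower bounds we
use a theorem of Gopalan, Kolaitis, Maneva and Papadimitriou \cite{gkmp}. The
\emph{solution graph} of a Boolean formula is the subgraph of the hypercube
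induced by its satisfying assignments. Their theorem states that it is
$\psp$-complete to decide, given a 3-CNF and two of its solutions, whether
these are connected in the solution graph.

\begin{Thm}\label{thm:pspace}
Admissibility of single-conclusion or multiple-conclusion rules in $\luk$ is
$\psp$-complete for rules with at most one parameter, and for rules with at
most one variable. In both cases, unifiability is $\psp$-complete as well.
\end{Thm}
\begin{proof}
\emph{Upper bound for one parameter.} We test condition (ii) of
Theorem~\ref{thm:onepar} nondeterministically. Run through $\Far_D$ in
increasing order. At each step, guess a lift and an index $j$, and check that
this lift and the previous one are in $C_j$. Keep a list of the conclusions
that have had value less than $1$ so far, and accept at the end if it contains
all of $\Delta$. This takes polynomial space, and Savitch's theorem applies.

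\smallskip
\emph{Upper bound for one variable.} We use Theorem~\ref{thm:onevar}. Points
of $Q$, their lifts, and members of $\mathcal H$ have descriptions of
polynomial length. By running through $\mathcal H$, we can test whether $p$
lies in a chamber and $p'$ in its closure. We can also test in polynomial
space whether a segment with small endpoints lies in $t(\Gamma)$. Indeed, by
Lemma~\ref{lem:poly}(ii) it is enough to evaluate $\Gamma$ at the endpoints,
at the isolated zeros on the segment of the affine functions in that lemma,
and at the midpoints of pairs of these points. For the same reason, only small
rationals $y$ are needed in condition (ii) of the theorem.

For each $\psi\in\Delta$, guess a point $p$ and a value of $y_p$ satisfying
(ii). It remains to decide whether these choices extend to a family satisfying
(i). This is a system of unary and binary constraints on the unknowns $y_p$,
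each of which ranges over the chain $[0,1]\cap\den(p)^{-1}\Z$.

Each constraint is closed under coordinatewise minimum and maximum. This is
trivial for unary constraints. Let $p\in\sigma$ and $p'\in\ob\sigma$ be
distinct, and let $(y,y')$ and $(z,z')$ be allowed values of $(y_p,y_{p'})$.
Up to symmetry, the only nontrivial case is $y<z$ and $y'>z'$. The two
segments then cross over a point of $\sigma$, so they lie in the same band. As
the band is convex, $(y,z')$ and $(z,y')$ are also allowed.

Encode $y_p$ by the truth values of $y_p\ge i/\den(p)$ for
$1\le i\le\den(p)$. Minimum and maximum become bitwise conjunction and
disjunction. Hence each constraint, including the requirement that the bits
encode a value, becomes a Boolean relation closed under bitwise majority. Such
a relation is definable by a 2-CNF \cite{schaefer}, and thus by the set of all
clauses with at most two literals that it satisfies. We obtain a 2-SAT
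instance of size $2^{n^{O(1)}}$. Whether a given clause belongs to it can be
decided in polynomial space, by trying all constraints and all values of their
unknowns. The nondeterministic logarithmic-space algorithm for 2-SAT, run on
this implicitly given instance, uses polynomial space.

\smallskip
\emph{Lower bounds.} Let $\alpha$ be a 3-CNF in $d$ atoms, and let $u,v$ be
two solutions. We may assume that no clause contains complementary literals.
Read $\alpha$ as a formula of $\luk$ in the connectives $\land,\lor,\neg$. Let
$\chi_u$ be the $\land$-conjunction of the $d$ literals true in $u$, and
define $\chi_v$ likewise. Note that $\chi_u,\chi_v\le\alpha$ on $[0,1]^d$.

The value of $\alpha$ is $1$ along each edge of the solution graph, since
every clause has a true literal among the coordinates that are constant on the
edge. On the other hand, if $\alpha(a)>1/2$, let $R(a)$ be the set of Boolean
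vectors obtained by rounding $a$, where coordinates equal to $1/2$ may be
rounded either way. Then $R(a)$ is a subcube consisting of solutions, and
$R(a')\sset R(a)$ for $a'$ close to $a$. Thus the component of the solution
graph including $R(a)$ is a locally constant function of $a$. Consequently,
$u$ and $v$ are connected in the solution graph iff they are connected in
$t(\alpha)$ iff they are connected in $X=\{a:\alpha(a)\ge2/3\}$.

Consider the formula with one parameter
\[\alpha(\vec x)\land\bigl((\neg p)^3\to\chi_u(\vec x)\bigr)
\land\bigl(p^3\to\chi_v(\vec x)\bigr).\]
If it is unifiable, Lemma~\ref{lem:wit} gives a path from $u$ to $v$ in
$t(\alpha)$. Conversely, take a path from $u$ to $v$ in the solution graph.
Assign its vertices in order, with repetitions, to the terms of a sufficiently
long Farey sequence, so that $u$ is assigned to all terms in $[0,1/3]$ and $v$
to all terms in $[2/3,1]$. Interpolation gives a unifier. Hence the formula is
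unifiable iff $u$ and $v$ are connected.

Next, consider the formula with one variable
\[\bigl(\neg(\alpha(\vec p)^3)\lor x\lor\neg x\bigr)
\land\bigl(\chi_u(\vec p)^3\to\neg x\bigr)
\land\bigl(\chi_v(\vec p)^3\to x\bigr).\]
A $\Z$-map $f$ unifying it has $f(u)=0$ and $f(v)=1$, and takes only the
values $0,1$ on $t(\alpha)$. Thus $u$ and $v$ are not connected. Conversely,
assume they are not. Take a regular triangulation in which $X$ is a union of
simplices, assign $1$ to the vertices in the component of $X$ containing $v$
and $0$ to all others, and interpolate. The resulting map is $1$ on that
component and $0$ on the rest of $X$. The sets where $\chi_u\ge2/3$ and where
$\chi_v\ge2/3$ are boxes in $X$ containing $u$ and $v$, respectively, so we
have a unifier. Hence this formula is unifiable iff $u$ and $v$ are not
connected.

As $\psp$ is closed under complement, all the lower bounds follow.
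\end{proof}

\section{Undecidability}\label{sec:undec}

We will reduce the word problem to an equation in a pure braid group, read the
equation as a question about moving a point in the plane, and express this
question by a formula.

Let $\Conf_N$ be the space of ordered $N$-tuples of distinct points of
$\RR^2$. Its fundamental group is the pure braid group $P_N$. We use the
following classical results of Fadell and Neuwirth and of Artin; see
\cite[Chapter~1]{bir}.
\begin{itemize}
\item Forgetting the last point is a locally trivial bundle
$\Conf_{N+1}\to\Conf_N$. Its fibre is the plane with $N$ punctures, whose
fundamental group $F$ embeds in $P_{N+1}$, and $P_{N+1}\cong F\rtimes P_N$.
\item For a suitable free basis $y_1,\dots,y_N$ of $F$, the action in this
semidirect product identifies $P_N$ with the group of automorphisms of $F$
that send each $y_i$ to a conjugate of itself and fix $y_1\cdots y_N$. We call
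these \emph{braid automorphisms}.
\end{itemize}
If $F$ is a normal subgroup of a group containing $h$, we write
$h^F=\{yhy^{-1}:y\in F\}$.

By the Novikov--Boone construction \cite[Chapter~12]{rot}, there is a finitely
presented group $G_0$ whose word problem is $\Sigma^0_1$-complete under
many-one reductions. Let $b_2,\dots,b_l$ be its generators. We use the
generators $a_1$ and $a_i=b_ia_1$, $2\le i\le l$, for the free product
$G=G_0*\langle a_1\rangle$ of $G_0$ with an infinite cyclic group. There is a
homomorphism $\deg\colon G\to\Z$ which vanishes on $G_0$ and maps each $a_i$
to $1$. Let $A$ be the free group on $a_1,\dots,a_l$. We use the same notation
for an element of $A$ and its image in $G$. Deciding whether $w=1$ in $G$,
given $w\in A$ with $\deg w=0$, is then $\Sigma^0_1$-complete.

\begin{Lem}\label{lem:braid}
There are a free group $F$ of finite rank, a group
$H=\langle h_1,\dots,h_r\rangle$ acting on $F$ by braid automorphisms, an
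element $u\in F$, and a computable map $w\mapsto v_w$ from $A$ to $F$ with the
following property. If $\deg w=0$, then $w=1$ in $G$ if and only if
\begin{equation}\label{eq:braid}
v_wh_1\cdots h_r\in u^Fh_1^F\cdots h_r^F\qquad\text{in }F\rtimes H.
\end{equation}
\end{Lem}
\begin{proof}
Let $L$ be the free group with ordered basis $e_1,\dots,e_l,q_1,q_2$. Put
$d=q_1q_2$ and $z_i=e_i\cdots e_l$. Note that $z_1,\dots,z_l,q_1,q_2$ is also
a basis. For $1\le i\le l$, define $\Phi_i\colon L\to L$ by
\[\Phi_i(e_j)=\begin{cases}e_j&j<i,\\d^{-1}e_jd&j\ge i,\end{cases}
\qquad\Phi_i(q_\nu)=(z_id)^{-1}q_\nu(z_id).\]
This map is the composite of two twists. The first sends $y$ to $z_iyz_i^{-1}$
for $y=e_i,\dots,e_l$. The second sends $y$ to $(z_id)^{-1}y(z_id)$ for
$y=e_i,\dots,e_l,q_1,q_2$. Both fix the remaining basis elements. Each twist
fixes the product of its block and is inverted by the opposite conjugation.
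Hence $\Phi_i$ is a braid automorphism.

Let $L'$ be a copy of $L$ with primed generators, and let $F=L*L'$, with the
concatenated basis. Let $(a_i,1)$ act on $F$ by $\Phi_i$ on $L$ and
identically on $L'$, and let $(1,a_i)$ act by the copy of $\Phi_i$ on $L'$ and
identically on $L$. This defines a left action $\Phi$ of $A\times A$ on $F$ by
braid automorphisms.

Following Mihailova \cite{mih}, let $H\sset A\times A$ be generated by the
pairs $(a_i,a_i)$ and the pairs $(\varrho,1)$, where $\varrho$ runs over a
finite set of defining relators of $G$. List these pairs as $h_1,\dots,h_r$.
The two coordinates of any element of $H$ are equal in $G$. If $w=1$ in $G$,
then $(w,1)\in H$, since $w$ is a product of conjugates of relators and their
inverses. We put
\[u=q_1q'_1,\qquad v_w=\Phi_{(w,1)}(u).\]
In $F\rtimes H$, we have $hyh^{-1}=\Phi_h(y)$ for $y\in F$ and $h\in H$.

Assume that $w=1$ in $G$. For $y\in F$ and $h\in H$, we have the equalities of
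sets
\[y^Fh^F=h^Fy^F=(hyh^{-1})^Fh^F.\]
These are the usual Hurwitz moves. The first holds because $h^F$ is invariant
under conjugation by $F$. The second holds because each $h'\in h^F$ belongs to
$Fh$, and so conjugates $y^F$ onto $(hyh^{-1})^F$. Put
$T=h_1^F\cdots h_r^F$. In the product $y^FT$, we can move $y^F$ next to
$h_j^F$, replace it by $(h_jyh_j^{-1})^F$, and move it back. Thus
$y^FT=(h_jyh_j^{-1})^FT$ for all $y$ and $j$, and therefore
$y^FT=(hyh^{-1})^FT$ for all $h\in H$. Taking $y=u$ and $h=(w,1)$ gives
$u^FT=v_w^FT$, which implies \eqref{eq:braid}.

For the converse, let $W=(G\times G)\rtimes\langle\tau\rangle$, where $\tau$
has order two and exchanges the coordinates. For $g\in G$, consider the
involution
\[\tau_g=(g,1)^{-1}\tau(g,1)=(g^{-1},g)\tau=(1,g)\tau(1,g)^{-1}.\]
For $g,g'\in G$, define a homomorphism $\rho_{g,g'}\colon F\to W$ by
\[z_i,z'_i\mapsto(a_i,1),\qquad q_1,q_2\mapsto\tau_g,\qquad
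q'_1,q'_2\mapsto\tau_{g'},\]
and put $\rho=\rho_{1,1}$. Since $\rho_{g,g'}$ maps $d$ and its copy $d'$ to
$1$, the definition of $\Phi_i$ gives
\[\rho_{g,g'}\circ\Phi_{(a_i,1)}=\rho_{ga_i,g'},\qquad
\rho_{g,g'}\circ\Phi_{(1,a_i)}=\rho_{g,g'a_i}.\]
Hence $\rho\circ\Phi_{(g,g')}=\rho_{g,g'}$ for all $(g,g')\in A\times A$. As
$(1,g)$ commutes with each $(a_i,1)$ and conjugates $\tau$ to $\tau_g$, we
also have
\[\rho_{g,g}(y)=(1,g)\rho(y)(1,g)^{-1}\qquad(y\in F).\]
It follows that $\rho$ extends to a homomorphism $F\rtimes H\to W$ which maps
$(g,g')\in H$ to $(1,g)$.

Assume \eqref{eq:braid}, and apply this homomorphism. We have $\rho(u)=1$ and
$\rho(v_w)=\tau_w\tau=(w^{-1},w)$. The left-hand side is therefore mapped to
an element of $G\times G$ with first coordinate $w^{-1}$. Each $h_j$ is mapped
to $1$ or to some $(1,a_i)$. Every conjugate of $(1,a_i)$ in $W$ has the form
$(1,c)$ or $(c,1)$, with $c$ conjugate to $a_i$ in $G$. Comparing first
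coordinates, we find that $w^{-1}$ is a product of conjugates of generators
$a_i$, all with exponent $+1$. The number of factors is $\deg(w^{-1})=0$, so
$w=1$ in $G$.
\end{proof}

\begin{Thm}\label{thm:undec}
Unifiability in $\luk$ of formulas with two parameters and two variables is
$\Sigma^0_1$-complete. Admissibility of single-conclusion or
multiple-conclusion rules with two parameters and two variables is
$\Pi^0_1$-complete. The same holds if more parameters or variables are
allowed.
\end{Thm}
\begin{proof}
As tautologies are decidable, unifiability and inadmissibility are
$\Sigma^0_1$. It suffices to compute from each $w\in A$ with $\deg w=0$ a
formula $\fii_w(p_1,p_2,x_1,x_2)$ which is unifiable iff \eqref{eq:braid}
holds.

Let $N$ be the rank of $F$. The action of $H$ gives a homomorphism
$F\rtimes H\to P_{N+1}$ which is the identity on $F$. Any member of the
right-hand side of \eqref{eq:braid} differs from the left-hand side by an
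element of $F$. Thus \eqref{eq:braid} holds iff its image in $P_{N+1}$ does,
and we now regard $h_0:=u$ and $h_1,\dots,h_r$ as elements of $P_{N+1}$. We
take a rational base point in $\Conf_{N+1}$.

Let $S$ be a closed rational square with $r+1$ open rational squares removed,
whose closures are disjoint and lie in its interior. Join a point $o$ of the
outer boundary to the inner boundary curves by rational polygonal arcs
$\gamma_0,\dots,\gamma_r$, which meet each other only at $o$, and meet
$\partial S$ only at their ends. Cutting $S$ along these arcs gives a disc. We
choose the order and orientations so that the outer boundary loop is homotopic
to the product over $j=0,\dots,r$ of the loops which follow $\gamma_j$, go
around the $j$th hole, and return. Let $J$ be a short initial segment of the
outer boundary loop.

Fix a map
\[(g_1,\dots,g_N,b)\colon S\to\Conf_{N+1}\]
which sends $J$ and all $\gamma_j$ to the base point, and represents $h_j$ on
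the $j$th inner boundary curve. To obtain one, prescribe it on these sets, let
it represent $h_0\cdots h_r$ on the rest of the outer boundary, and extend it
over the disc. Since $\Conf_{N+1}$ is open in $\RR^{2N+2}$, we may assume by
approximation that the map is piecewise affine with rational coefficients. We
write $g=(g_1,\dots,g_N)$. Also fix rational polygonal loops in the fibre
through the base point that represent the basis of $F$. None of these data
depends on $w$.

Define $b_w\colon\partial S\to\RR^2$ to agree with $b$ outside $J$, and to
traverse on $J$ the concatenation of the fixed loops and their reverses which
spells $v_wu^{-1}$. Then $(g,b_w)$ represents $v_wh_1\cdots h_r$ on the outer
boundary. An \emph{avoiding extension} is a continuous map
$f\colon S\to\RR^2$ which extends $b_w$ and satisfies $f(p)\ne g_i(p)$ for all
$p\in S$ and all $i$.

\begin{Cl}\label{cl:ext}
An avoiding extension exists iff \eqref{eq:braid} holds.
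\end{Cl}
\begin{proof}
If $f$ is an avoiding extension, its restriction to $\gamma_j$ is a loop in
the fibre, representing some $c_j\in F$. Applying $(g,f)$ to the relation
between the boundary loops of $S$ yields
\begin{equation}\label{eq:conj}
v_wh_1\cdots h_r=(c_0h_0c_0^{-1})\cdots(c_rh_rc_r^{-1}),
\end{equation}
which gives \eqref{eq:braid}.

Conversely, given $c_j\in F$ satisfying \eqref{eq:conj}, define $f$ as $b_w$
on $\partial S$, and as a loop representing $c_j$ on $\gamma_j$. Cut $S$ into
a disc, and pull the bundle $\Conf_{N+1}\to\Conf_N$ back to the disc along
$g$. The pullback is trivial, so the section given by $f$ over the boundary of
the disc can be viewed as a loop in the fibre. By \eqref{eq:conj}, this loop
is null-homotopic in $\Conf_{N+1}$. As $F$ embeds in $P_{N+1}$, it is
null-homotopic in the fibre. The section therefore extends over the disc,
which gives an avoiding extension.
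\end{proof}

It remains to pass from continuous maps to $\Z$-maps. We do this by placing
$S$ in a region where all denominators are large. Distances are taken in the
maximum norm.

After a rational similarity of the target plane, we may assume that $g_i$, $b$
and the fixed loops take values in $[1/4,3/4]^2$. By compactness, there is a
rational $0<\eta<1/12$ such that for each $p\in S$, the points
$g_1(p),\dots,g_N(p)$, together with $b_w(p)$ if $p\in\partial S$, have
pairwise distances greater than $6\eta$. Since only finitely many loops are
used on $J$, one $\eta$ works for all $w$. After a rational similarity of the
domain, we may also assume
\[S\sset U:=(\eta/2,\eta)^2.\]
Every rational point of $\ob U$ has denominator at least $1/\eta$.

Extend $b_w$ effectively to a rational piecewise affine map
$[0,1]^2\to[0,1]^2$, again denoted $b_w$. For instance, take a rational
triangulation in which $\partial S$ is a subcomplex with $b_w$ affine on its
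edges, and map all vertices outside $\partial S$ to the origin. Let $X_w$ be
the set of $(p,x)\in[0,1]^2\times[0,1]^2$ such that
\begin{align*}
p\in\Int(S)&\ \Longrightarrow\ \|x-g_i(p)\|\ge\eta\quad(1\le i\le N),\\
p\in U\bez S&\ \Longrightarrow\ \|x-b_w(p)\|\le2\eta.
\end{align*}
This set is closed, because $\Int(S)$ and $U\bez S$ are open. It is defined by
a Boolean combination of rational linear inequalities, so it is a rational
polyhedron. Hence $X_w=t(\fii_w)$ for some formula $\fii_w$. We can compute
$\fii_w$ by searching through all formulas, as equality of two sets so defined
is decidable.

\begin{Cl}\label{cl:unif}
The formula $\fii_w$ is unifiable iff an avoiding extension exists.
\end{Cl}
\begin{proof}
If $\fii_w$ is unifiable, Lemma~\ref{lem:wit} gives a continuous $f$ with
graph in $X_w$. By continuity, $\|f-g_i\|\ge\eta$ on $S$, and
$\|f-b_w\|\le2\eta$ on $\partial S$. On some neighbourhood of $\partial S$ in
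$S$, we thus have $\|f-b_w\|<3\eta<\|b_w-g_i\|$ for all $i$. Take a continuous
$\lambda\colon S\to[0,1]$ which is $1$ on $\partial S$ and $0$ outside this
neighbourhood. Then $(1-\lambda)f+\lambda b_w$ is an avoiding extension.

Conversely, let $f$ be an avoiding extension. Truncate both its coordinates to
$[0,1]$. It remains an avoiding extension, since the values that change are
moved to the boundary of the unit square. Next, whenever
$\|f(p)-g_i(p)\|\le3\eta$, replace $f(p)$ by
\[g_i(p)+3\eta\,\frac{f(p)-g_i(p)}{\|f(p)-g_i(p)\|}.\]
The closed balls of radius $3\eta$ around the points $g_i(p)$ are disjoint,
lie in $[0,1]^2$, and miss $b_w(p)$ for $p\in\partial S$. The new $f$ is
therefore continuous, has the same boundary values, and satisfies
$\|f-g_i\|\ge3\eta$ on $S$. Extend it to $[0,1]^2$ by putting $f=b_w$ outside
$S$.

Choose a regular triangulation of $[0,1]^2$ in which $\ob U$ is a union of
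simplices, so fine that the image of each simplex under $f$ has diameter at
most $\eta$. At each vertex $v$, round the coordinates of $f(v)$ down to
multiples of $1/\den(v)$. Let $f'$ be the $\Z$-map interpolating these values.
The rounding error at vertices in $\ob U$ is at most $\eta$, so
$\|f'-f\|\le2\eta$ on $\ob U$. Hence the graph of $f'$ is included in $X_w$,
and $\fii_w$ is unifiable.
\end{proof}

By Lemma~\ref{lem:braid} and Claims \ref{cl:ext} and~\ref{cl:unif}, $w=1$ in
$G$ iff $\fii_w$ is unifiable iff $\fii_w/\bot$ is not admissible.
\end{proof}

\begin{Cor}
The admissible rules of $\luk$ with two parameters have no recursively
enumerable basis. The length of a shortest unifier of a unifiable formula with
two parameters and two variables has no computable bound in terms of the
length of the formula.
\end{Cor}
\begin{proof}
The rules derivable from a recursively enumerable basis form a $\Sigma^0_1$
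set, and a computable bound would make unifiability decidable.
\end{proof}

\begin{Rem}
These results also have a formulation without parameters. The sentence
\[\forall p_1\dots p_k\,\exists x_1\dots x_m\ \fii(\vec p,\vec x)=\top\]
holds in all $\mathit{MV}$-algebras iff it holds in any one free
$\mathit{MV}$-algebra of rank at least $k$ iff $\fii$ is unifiable. Indeed, a
unifier provides terms witnessing the existential quantifiers, and
instantiating $\vec p$ by free generators yields a unifier. Thus the positive
$\forall^2\exists^2$ theory of $\mathit{MV}$-algebras, and of each free
$\mathit{MV}$-algebra of rank at least two, is undecidable. In comparison, the
universal theory of free $\mathit{MV}$-algebras is $\psp$-complete \cite{cxt}.
\end{Rem}

\section{Conclusion}\label{sec:concl}

The $\psp$-completeness theorem of \cite{cxt} extends to rules with one
parameter and to rules with one variable, while every larger class defined by
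bounding the numbers of parameters and variables has an undecidable
admissibility problem. Parameters thus have a much stronger effect in $\luk$
than in intuitionistic logic or the basic transitive modal logics. In
particular, neither the algorithm of \cite{adm} nor the explicit basis of
\cite{bas} has a counterpart for two parameters.

Two questions remain open here. First, the formulas in
Theorem~\ref{thm:undec} rely on nontrivial fundamental groups of the fibres,
and it would be useful to find topological conditions on the fibres under
which unifiability is decidable for any number of parameters. Second, one may
ask where the boundary of decidability lies for related logics, such as
product logic and H\'ajek's basic logic.

\begin{thebibliography}{99}

\bibitem{as} M. Abbadini and L. Spada, \emph{The unification type of
\L ukasiewicz logic with a bounded number of variables}, arXiv:2504.19011,
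2025.

\bibitem{ab} S. Arora and B. Barak, \emph{Computational complexity: a modern
approach}, Cambridge University Press, 2009.

\bibitem{bir} J. S. Birman, \emph{Braids, links, and mapping class groups},
Annals of Mathematics Studies 82, Princeton University Press, 1974.

\bibitem{ckmvw} M. \v Cadek, M. Kr\v c\'al, J. Matou\v sek, L. Vok\v r\'\i nek
and U. Wagner, \emph{Extendability of continuous maps is undecidable},
Discrete and Computational Geometry 51 (2014), 24--66.

\bibitem{fk} P. Franek and M. Kr\v c\'al, \emph{Robust satisfiability of
systems of equations}, Journal of the ACM 62 (2015); arXiv:1402.0858.

\bibitem{gkmp} P. Gopalan, P. G. Kolaitis, E. Maneva and C. H. Papadimitriou,
\emph{The connectivity of Boolean satisfiability: computational and structural
dichotomies}, SIAM Journal on Computing 38 (2009), 2330--2355.

\bibitem{adm} E. Je\v r\'abek, \emph{Admissible rules of \L ukasiewicz logic},
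Journal of Logic and Computation 20 (2010), 425--447.

\bibitem{bas} E. Je\v r\'abek, \emph{Bases of admissible rules of
\L ukasiewicz logic}, Journal of Logic and Computation 20 (2010), 1149--1163.

\bibitem{latd} E. Je\v r\'abek, \emph{Admissibility and unification with
parameters}, talk at LATD 2012, Kanazawa, September 2012.

\bibitem{cxt} E. Je\v r\'abek, \emph{The complexity of admissible rules of
\L ukasiewicz logic}, Journal of Logic and Computation 23 (2013), 693--705;
arXiv:1108.6261.

\bibitem{par1} E. Je\v r\'abek, \emph{Rules with parameters in modal logic I},
Annals of Pure and Applied Logic 166 (2015), 881--933.

\bibitem{par2} E. Je\v r\'abek, \emph{Rules with parameters in modal logic
II}, Annals of Pure and Applied Logic 171 (2020), 102829.

\bibitem{mak} T. A. Makanina, \emph{The occurrence problem for the braid group
$B_{n+1}$ with $n+1\ge5$}, Matematicheskie Zametki 29 (1981), 31--33 (in
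Russian).

\bibitem{ms} V. Marra and L. Spada, \emph{Duality, projectivity, and
unification in \L ukasiewicz logic and MV-algebras}, Annals of Pure and
Applied Logic 164 (2013), 192--210.

\bibitem{mcn} R. McNaughton, \emph{A theorem about infinite-valued sentential
logic}, Journal of Symbolic Logic 16 (1951), 1--13.

\bibitem{mih} K. A. Mihailova, \emph{The occurrence problem for direct
products of groups}, Doklady Akademii Nauk SSSR 119 (1958), 1103--1105 (in
Russian).

\bibitem{mun87} D. Mundici, \emph{Satisfiability in many-valued sentential
logic is NP-complete}, Theoretical Computer Science 52 (1987), 145--153.

\bibitem{mun} D. Mundici, \emph{Advanced \L ukasiewicz calculus and
MV-algebras}, Trends in Logic 35, Springer, 2011.

\bibitem{rot} J. J. Rotman, \emph{An introduction to the theory of groups},
fourth edition, Springer, 1995.

\bibitem{ryb} V. V. Rybakov, \emph{Admissibility of logical inference rules},
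Studies in Logic and the Foundations of Mathematics 136, Elsevier, 1997.

\bibitem{schaefer} T. J. Schaefer, \emph{The complexity of satisfiability
problems}, Proceedings of the 10th ACM Symposium on Theory of Computing, 1978,
216--226.

\bibitem{sch} A. Schrijver, \emph{Theory of linear and integer programming},
Wiley, 1986.

\end{thebibliography}
\end{document}
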